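\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{enumitem}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Free symmetric algebras]{Free symmetric algebras in division rings with an arbitrary involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a division ring with uncountable center and with any involution. We prove
that two symmetric elements of $D$ generate a free group algebra as soon as $D$ fails to
be algebraic, on either side, over the centralizer of one of its elements. If $D$ is
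finitely generated of characteristic zero and its subfields have finite transcendence
degree over the center, such elements exist if and only if $D$ is not algebraic over
its center. With no countability assumption, we find free algebras on symmetric
generators for every involution of the division rings of fractions of the first Weyl
algebra in characteristic zero and of the group algebra of the Heisenberg group.
\end{abstract}

\maketitle

\section{Introduction}

A conjecture of Makar-Limanov \cite{ML84} predicts a noncommutative free subalgebra in
every division ring that is finitely generated and infinite dimensional over its center.
Ferreira, Fornaroli and Gon\c{c}alves \cite{FFG} proposed that, in the presence of an
involution $\ast$, the free generators can be taken to be \emph{symmetric}, that is,
fixed by $\ast$.

\begin{conjecture}[\cite{FFG}]\label{conj}
Suppose that a division ring $D$ is finitely generated, as a division algebra, and
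infinite dimensional over its center $k$. Then, for each $k$-linear involution of $D$,
some pair of symmetric elements freely generates a free $k$-algebra.
\end{conjecture}

They verified this in two cases: the division ring of fractions of the group algebra of
the Heisenberg group, with an involution coming from the group, and that of the Weyl
algebra $\Q\langle s,t: st-ts=1\rangle$, with $s^\ast=-s$ and $t^\ast=t$. Other cases
appear in \cite{FGS13,FGS15}. Later, S\'anchez \cite{San20} obtained free \emph{group}
algebras on symmetric generators, in characteristic zero, for residually torsion free
nilpotent groups and for large classes of Lie algebras. In all these results the division
ring is generated by a group or a Lie algebra which the involution preserves.

When no involution is involved, there is a general criterion, due to Bell and Rogalski
\cite[Theorem~1.1]{BR14}. Recall that $D$ is \emph{right algebraic} over a division
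subring $E$ if the powers of each element of $D$ are right linearly dependent over $E$,
and similarly on the left. Their criterion gives a free subalgebra in a division ring $D$
with uncountable center which is neither left nor right algebraic over the centralizer
$C_D(b)$ of some element $b$. In positive characteristic it also assumes that
$bub^{-1}=u+1$ has no solution. Uncountable centers are a natural setting for general
statements, since a countable counterexample to the Kurosh problem, and hence to
Makar-Limanov's conjecture, has been announced in \cite{OAI}. (We make no use of that
example.)

Our first result gives symmetric generators under a weaker hypothesis than that of Bell
and Rogalski. From now on, involutions need not fix the center, and $u$ is called
\emph{unitary} if $u^\ast u=1$.

\begin{theorem}\label{th:main}
Let $D$ be a division ring with uncountable center $k$, and let $\ast$ be any involution
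of $D$. Suppose that, for some $b\in D$, the ring $D$ is not right algebraic, or not left
algebraic, over $C_D(b)$. Then $D$ contains a free group $k$-algebra of rank $2$ with
symmetric free generators. If $\operatorname{char}k\neq2$, it also contains one with
unitary free generators.
\end{theorem}

Thus a single copy of the Weyl algebra or of the Heisenberg group suffices. It need not
generate $D$, nor be invariant under $\ast$.

\begin{corollary}\label{cor:main}
Let $D$ be a division ring with uncountable center and with an involution. The conclusions
of Theorem~\ref{th:main} hold if there are nonzero $a,b\in D$ such that either
\begin{enumerate}[label=(\roman*)]
\item $ab-ba=1$ and $D$ has characteristic zero, or
\item the conjugates $a^nba^{-n}$, $n\geq0$, are distinct and commute with each other.
\end{enumerate}
In particular, they hold if $D^\times$ has a nonabelian torsion free nilpotent subgroup.
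\end{corollary}

Next we show that, for a wide class of division rings, only the obvious obstruction
remains.

\begin{theorem}\label{th:equiv}
Let $D$ be a division ring of characteristic zero with an involution, finitely generated
as a division algebra over its uncountable center $k$. Assume that some subfield
$K\supseteq k$, finitely generated over $k$, has a centralizer $C_D(K)$ which is algebraic
over its own center. This is automatic if no subfield of $D$ has infinite transcendence
degree over $k$. Then the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $D$ is not algebraic over $k$.
\item $D$ contains a free $k$-algebra of rank $2$.
\item $D$ contains a free group $k$-algebra on two symmetric elements.
\item $D$ contains a free group $k$-algebra on two unitary elements.
\end{enumerate}
In particular, Conjecture~\ref{conj} holds when $k$ is uncountable of characteristic zero
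and $D$ has a maximal subfield which is finitely generated over $k$.
\end{theorem}

For comparison, \cite[Theorem~1.2]{BR14} concerns division rings of fractions of countably
generated noetherian domains over uncountable algebraically closed fields of characteristic
zero. It shows that, in the absence of free subalgebras, they are left algebraic over every
maximal subfield.

Finally, in the two division rings studied in \cite{FFG}, we remove every restriction on
the involution, whatever the cardinality of the base field.

\begin{theorem}\label{th:ore}
Let $k$ be a field and let $D=k(t)(x;\sigma,\delta)$, where either
\begin{itemize}
\item[(W)] $\operatorname{char}k=0$, $\sigma=\Id$ and $\delta=d/dt$, or
\item[(H)] $\delta=0$ and $\sigma$ is the $k$-automorphism with $\sigma(t)=\zeta t$, where
$\zeta\in k^\times$ is not a root of unity.
\end{itemize}
For every involution of $D$, there are two symmetric elements which freely generate a free
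$k$-algebra.
\end{theorem}

Case (W) is the division ring of fractions of the first Weyl algebra. Case (H), with
$k=F(\zeta)$ a rational function field, is that of the group algebra of the Heisenberg
group over $F$. So Theorem~\ref{th:ore} contains \cite[Theorems~1.2 and~1.3]{FFG}.

We do not settle Conjecture~\ref{conj} for all uncountable centers. By
Theorem~\ref{th:main}, a counterexample with uncountable center is algebraic on both sides
over the centralizer of each element. In characteristic zero, by Theorem~\ref{th:equiv},
it either is a counterexample to the Kurosh problem or has a subfield of infinite
transcendence degree over its center.

\section{A criterion for freeness}

As in \cite{BR12,FFG}, freeness will come from the unsolvability of certain linear
equations. The difference is that our generators are sums, and only the alternating terms
in the expansion of a product have to be controlled. This allows the generators to be
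symmetric.

Let $Q$ be a division algebra over a field $F$ and let $R$ be an $F$-subalgebra. Modules
are left $R$-modules. For $f\in Q$, put
$$
\Pi(f)=(Rf+R)/R\subseteq Q/R .
$$
Then $\Pi(p^{-1})\cong R/Rp$ for $0\neq p\in R$, and $\Pi(f+g)\subseteq\Pi(f)+\Pi(g)$.
Moreover,
\begin{equation}\label{eq:filt}
\parbox{0.8\textwidth}{$\Pi(f_1\cdots f_n)$ has a filtration whose layers, from top to
bottom, are subquotients of $\Pi(f_1),\dots,\Pi(f_n)$.}
\end{equation}
Indeed, if $N_s=R+\sum_{l\geq s}Rf_l\cdots f_n$, then right multiplication by
$f_{s+1}\cdots f_n$ maps $\Pi(f_s)$ onto $N_s/N_{s+1}$.

A submodule $B$ of $M$ is a \emph{waist} \cite{AGR} if every submodule of $M$ contains $B$
or is contained in $B$; we allow $B=0$ and $B=M$. In that case, the preimage of a waist of
$M/B$ is a waist of $M$. Given nonzero nonunits $p,q$ of $R$, we say that $c\in R$
\emph{links $p$ to $q$} if
\begin{equation}\label{eq:link}
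1\in R(yc+r)+Rq\qquad\text{for all $y\in Rp^{-1}\setminus R$ and $r\in R$.}
\end{equation}

\begin{lemma}\label{le:waist}
Suppose that $c$ links $p$ to $q$, and let $w\in Q$ be such that $\Pi(p^{-1})$ is a waist
of $\Pi(w)$. Then $\Pi(wc)\cong\Pi(w)$, and $\Pi(q^{-1})$ is a waist of $\Pi(wcq^{-1})$
with quotient isomorphic to $\Pi(w)$.
\end{lemma}

\begin{proof}
Let $N=Rw+R$. Each $y\in N\setminus R$ has a left multiple in $Rp^{-1}\setminus R$, so
\eqref{eq:link} holds for all $y\in N\setminus R$. As $1\notin Rq$, it follows that
$yc\notin R$ for these $y$. Hence $\Pi(wc)\cong\Pi(w)$. It also follows that
$$
q^{-1}\in R(yc+r)q^{-1}+R\qquad(y\in N\setminus R,\ r\in R).
$$
Taking $y=w$ and $r=0$, we get $Rwcq^{-1}+R=(Nc+R)q^{-1}$. The same formula now shows that
each element of $\Pi(wcq^{-1})$ outside $\Pi(q^{-1})$ generates a submodule containing
$\Pi(q^{-1})$. The quotient is isomorphic to $(Nc+R)/R=\Pi(wc)$.
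\end{proof}

\begin{theorem}\label{th:crit}
Let $p_1,\dots,p_4\in R$ be nonzero and let $c,d\in R$. Assume that
\begin{itemize}
\item the modules $A_i=R/Rp_i$ are nonzero of finite length, and no two of them have a
common composition factor;
\item for $i$ odd and $j$ even, $c$ links $p_i$ to $p_j$ and $d$ links $p_j$ to $p_i$.
\end{itemize}
Then $X=dp_1^{-1}c+p_2^{-1}$ and $Y=dp_3^{-1}c+p_4^{-1}$ freely generate a free
$F$-algebra.
\end{theorem}

\begin{proof}
Say that a semisimple module has \emph{color $i$} if its simple summands are composition
factors of $A_i$. A filtration has \emph{type} $J=(j_1,\dots,j_m)$ if its layers, from top
to bottom, are semisimple (possibly zero) of colors $j_1,\dots,j_m$. For $M$ of finite
length, let $\tau_iM$ be the least submodule such that $M/\tau_iM$ has no composition
factor of color $i$. For a nonempty sequence $I=(i_1,\dots,i_n)$, set
$$
\Theta_IM=\tau_{i_n}\rad\cdots\tau_{i_2}\rad\tau_{i_1}M .
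$$
The functors $\tau_i$ and $\rad$ preserve inclusions, surjections and finite direct sums.
So the condition $\Theta_IM=0$ passes to submodules and to finite sums of submodules.

\emph{If $M$ has a filtration of type $J$ and $\Theta_IM\neq0$, then $I$ is a subsequence
of $J$.} To see this, let $M/M'$ be the top layer. If $i_1\neq j_1$, then
$\tau_{i_1}M=\tau_{i_1}M'$, so $\Theta_IM'\neq0$. If $i_1=j_1$ and $n>1$, then
$\rad\tau_{i_1}M\subseteq M'$, so $\Theta_{(i_2,\dots,i_n)}M'\neq0$. The claim follows by
induction on the length of $J$.

Put $u_i=dp_i^{-1}c$ for $i$ odd and $u_i=p_i^{-1}$ for $i$ even. Then $\Pi(u_i)$ is a
subquotient of $A_i$. Let $\ell_i\geq1$ be the length of the radical series of $A_i$. To a
word $w=u_{i_1}\cdots u_{i_m}$ we attach the sequence $\widehat w$ obtained from
$(i_1,\dots,i_m)$ by repeating each entry $i$ exactly $\ell_i$ times. By \eqref{eq:filt},
$\Pi(w)$ has a filtration of type $\widehat w$.

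Call $w$ \emph{alternating} if $m\geq1$ and $i_1,i_2,i_3,\dots$ are even, odd, even, and
so on. For such a word, repeated use of Lemma~\ref{le:waist} gives a chain of waists
$$
\Pi(w)=M_0\supset M_1\supset\dots\supset M_m=0,\qquad M_{s-1}/M_s\cong A_{i_s}.
$$
If a submodule $N$ strictly contains $M_s$, then every maximal submodule of $N$ contains
$M_s$. Hence the radical series of $\Pi(w)$ runs through those of
$A_{i_1},\dots,A_{i_m}$. It has type $\widehat w$, and its layers are nonzero. Since
$\tau_iN=N$ whenever $N/\rad N$ has color $i$, we obtain
$\Theta_{\widehat w}\Pi(w)\neq0$.

Suppose that $X=u_1+u_2$ and $Y=u_3+u_4$ satisfy a relation of degree $m\geq1$, and expand
it formally in the $u_i$. Distinct monomials in $X,Y$ produce disjoint sets of words, and
each monomial of degree $m$ produces an alternating one. So some alternating word $w$ of
length $m$ is an $F$-linear combination of other words of length at most $m$. One of
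these, say $w'$, satisfies $\Theta_{\widehat w}\Pi(w')\neq0$, and so $\widehat w$ is a
subsequence of $\widehat{w'}$. Thus each $u_i$ occurs in $w'$ at least as often as in $w$.
As $w'$ is not longer than $w$, the numbers of occurrences agree. Therefore
$\widehat w=\widehat{w'}$ and $w=w'$, a contradiction.
\end{proof}

\section{Free symmetric subalgebras and centralizers}

Call $(a,b)$ a \emph{transcendental pair} in a division ring $D$ if the powers of $a$ are
right linearly independent over $C_D(b)$. The first assertion below is a standard minimal
relation argument; compare \cite[Section~4]{BR14}.

\begin{lemma}\label{le:rank}
Elements $y_0,\dots,y_n\in D$ are right dependent over $C_D(b)$ if and only if there are
$d_j\in D$, not all zero, with $\sum_jy_jb^id_j=0$ for all $i\geq0$. Consequently:
\begin{enumerate}[label=(\roman*)]
\item whether a pair is transcendental does not change on passing to a larger division
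ring;
\item $(a,b)$ is transcendental if and only if the powers of $b$ are left independent over
$C_D(a)$;
\item if $\ast$ is an involution, then $(a,b)$ is transcendental if and only if
$(b^\ast,a^\ast)$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
A dependence over $C_D(b)$ provides suitable $d_j$. Conversely, take $(d_j)$ with as few
nonzero entries as possible, one of them being $1$. Then $(bd_j-d_jb)$ satisfies the same
equations and has fewer nonzero entries. So it vanishes, and all $d_j$ lie in $C_D(b)$.

It follows that $(a,b)$ is transcendental if and only if the matrix
$(a^jb^i)_{i,j\geq0}$ has infinite rank, that is, has invertible submatrices of unbounded
size. This gives (i). Using rows instead of columns gives (ii), and taking the conjugate
transpose gives (iii).
\end{proof}

The next lemma is modeled on Montgomery's theorem \cite{Mon} that an algebra over an
uncountable field is algebraic if its symmetric elements are. All indeterminates in this
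section are central and symmetric.

\begin{lemma}\label{le:sym}
If a division ring $D$ with an involution has a transcendental pair, then $D(s,s')$ has a
transcendental pair of symmetric elements.
\end{lemma}

\begin{proof}
Let $(a,b)$ be transcendental, $E=C_D(b)$ and $a'=(1-sa)(1-sa^\ast)$. Suppose that
$(a',b)$ is not transcendental. The centralizer of $b$ in $D((s))$ is $E((s))$, so
$a'^{-1}=\sum_{j=0}^na'^je_j$ for some $e_j\in E((s))$. Then
$$
\sum_{m\geq0}a^ms^m=(1-sa^\ast)a'^{-1}=\sum_{j=0}^n(1-sa^\ast)a'^je_j .
$$
Hence all $a^m$ lie in the right $E$-span of the coefficients of the polynomials
$(1-sa^\ast)a'^j$, $j\leq n$, which is impossible. Thus $(a',b)$ is transcendental, and so
is $(b^\ast,a')$, because $a'$ is symmetric. Repeating the argument with this pair and
$s'$ makes the first entry symmetric too.
\end{proof}

\begin{lemma}\label{le:sylv}
If $(a,b)$ is a transcendental pair in $D$ and $\lambda$ is an indeterminate, then
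$\lambda y-(ay-yb)=1$ has no solution $y\in D(\lambda)$.
\end{lemma}

\begin{proof}
Put $c_0=1$ and $c_{n+1}=ac_n-c_nb$. The only solution in $D((\lambda^{-1}))$ is
$y=\sum_{n\geq0}c_n\lambda^{-n-1}$. If $y\in D(\lambda)$, then $yg\in D[\lambda]$ for some
nonzero $g=\sum_{j=0}^mg_j\lambda^j\in D[\lambda]$, so $\sum_jc_{n+j}g_j=0$ for all
$n\geq0$. Since $c_nb=ac_n-c_{n+1}$, induction on $i$ gives $\sum_jc_{n+j}b^ig_j=0$ for
all $n,i\geq0$. By Lemma~\ref{le:rank}, $c_0,\dots,c_m$ are right dependent over $C_D(b)$.
But $c_j\in a^j+\sum_{l<j}a^lC_D(b)$, so they are independent.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
The field $k_0$ of symmetric central elements is uncountable. Let $\Delta\subseteq D$ be a
countable division subring. If $s\in k_0$ satisfies a nonzero polynomial over $\Delta$,
then taking commutators shows that the monic one of least degree has coefficients in the
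center of $\Delta$. This happens for only countably many $s$. We may therefore adjoin to
$\Delta$, inside $D$, any finite number of symmetric central indeterminates.

By Lemma~\ref{le:rank}(ii), $D$ has a transcendental pair. By Lemma~\ref{le:sym}, applied
to a countable $\ast$-invariant division subring, some countable division subring $D_1$
contains a transcendental pair $(a,b)$ of symmetric elements. By Lemma~\ref{le:rank}(iii),
$(b,a)$ is transcendental as well. Adjoin indeterminates $\lambda_1,\dots,\lambda_4,z$,
write $a_1=a_3=a$ and $a_2=a_4=b$, and put
$$
\Delta=D_1(\lambda_1,\dots,\lambda_4),\qquad R=\Delta[z],\qquad p_i=z-(a_i+\lambda_i).
$$
We check the hypotheses of Theorem~\ref{th:crit} with $c=d=1$. Fix $i\neq j$ and write
$A=a_i+\lambda_i$, $B=a_j+\lambda_j$ and $\lambda=\lambda_j-\lambda_i$. Note that
$\Delta=\Delta'(\lambda)$, where $\lambda$ is an indeterminate over a division ring
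$\Delta'\supseteq D_1$.

The modules $R/Rp_i$ are simple. An isomorphism $R/Rp_i\to R/Rp_j$ would give
$0\neq y\in\Delta$ with $Ay=yB$, that is, $\lambda y=a_iy-ya_j$. Comparing degrees in
$\lambda$ excludes this.

Now let $i+j$ be odd, and suppose that $1$ does not link $p_i$ to $p_j$. Then
$p_i\notin Rg+Rp_jp_i$ for some $g\in R\setminus Rp_i$. The monic generator of this left
ideal is a right factor of $p_jp_i$ other than $1$, $p_i$ and $p_jp_i$. So it is $z-C$,
with $C\neq A$ and $C^2-(A+B)C+BA=0$. Equivalently, $(C-A)C=B(C-A)$. Then $y=(C-A)^{-1}$
satisfies $Cy=yB$, whence $yB-Ay=1$. This contradicts Lemma~\ref{le:sylv}.

Therefore the symmetric elements $X=p_1^{-1}+p_2^{-1}$ and $Y=p_3^{-1}+p_4^{-1}$ freely
generate a free algebra over the prime field $P$.

The passage to group algebras follows Gon\c{c}alves and Shirvani \cite{GS96}. Adjoin one
more indeterminate $s$. The substitution $X\mapsto sX$, $Y\mapsto sY$ embeds
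$P\langle\!\langle X,Y\rangle\!\rangle$ in $\Delta(z)[[s]]$. By the Magnus embedding, the
symmetric elements $1+sX$ and $1+sY$ freely generate a free group algebra over $P$. If
$\operatorname{char}k\neq2$, consider $Z_1=XY-YX$ and $Z_2=X^2Y-YX^2$. They satisfy
$Z_i^\ast=-Z_i$, and they freely generate a free algebra, as their leading words $XY$ and
$X^2Y$ show. The elements $(1+sZ_i)(1-sZ_i)^{-1}$ are unitary. They too freely generate a
free group algebra over $P$, because $Z_i\mapsto2Z_i(1-Z_i)^{-1}$ defines an automorphism
of $P\langle\!\langle Z_1,Z_2\rangle\!\rangle$.

It remains to replace $P$ by $k$, as is done for free algebras in \cite[Lemma~1]{MM91}. Let
$G$ be either of our free groups. Suppose that $\sum_{i=1}^nz_i\otimes f_i$ is a nonzero
element of the kernel of $k\otimes_PP[G]\to D$, with $n$ minimal. Then $n\geq2$, and both
the $z_i$ and the $f_i$ are independent over $P$. For $g\in G$, the kernel contains
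$\sum_{i\geq2}z_i\otimes(f_1gf_i-f_igf_1)$, so $f_1gf_2=f_2gf_1$. Choosing $g$ outside
finitely many cosets of cyclic subgroups, we can make the products $hgh'$ distinct as
$h,h'$ run over the union of the supports of $f_1$ and $f_2$. Then
$f_1\otimes f_2=f_2\otimes f_1$, contrary to independence. \qed

\subsection{Proof of Corollary~\ref{cor:main}}
We show that $(a,b)$ is a transcendental pair. Suppose that $\sum_ja^je_j=0$ is a
nontrivial relation of least degree, with $e_j\in C_D(b)$. In case (i), the commutator with
$b$ gives the shorter relation $\sum_jja^{j-1}e_j=0$. In case (ii), put $b_j=a^jba^{-j}$.
Right multiplication by $b^i$ gives $\sum_jb_j^ia^je_j=0$ for all $i$, and the Vandermonde
matrix $(b_j^i)$ is invertible. Both cases are contradictory.

In a nonabelian torsion free nilpotent group, (ii) holds for any noncentral $b$ in the
second center and any $a$ not commuting with $b$. \qed

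\section{Division rings which are algebraic over centralizers}

Theorem~\ref{th:equiv} will follow from a result in which involutions play no role.

\begin{proposition}\label{prop:alg}
Let $D$ be a division ring of characteristic zero, generated as a division algebra by
$g_1,\dots,g_r$ over its uncountable center $k$. Let $K=k(a_1,\dots,a_d)$ be a subfield
such that $E=C_D(K)$ is algebraic over its center $L$. If $D$ has no transcendental pair,
then $D$ is algebraic over $k$.
\end{proposition}

We keep these hypotheses until the proposition is proved. By Lemma~\ref{le:rank}(ii), $D$
is algebraic on both sides over the centralizer of each element. We shall decompose a
$D$-module into eigenspaces of a generic element $a\in K$, much as in the theory of
Harish-Chandra subalgebras \cite{DFO}. A second order perturbation argument will then
produce a submodule on which $a$ has only finitely many eigenvalues.

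\begin{lemma}\label{le:generic}
There is $a\in K$ with $E=C_D(a)$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item left multiplication by each element of $D$ is locally finite on the right
$L$-space $D$;
\item if $\delta(y)=ay-ya$, then $D=E\oplus D'$, where each $y\in D'$ satisfies an
equation $y=\sum_{j\geq1}\ell_j\delta^j(y)$ with $\ell_j\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $[u,y]=uy-yu$. For any $u,y\in D$,
\begin{equation}\label{eq:noweyl}
[u,[u,y]]=0\quad\text{implies}\quad[u,y]=0.
\end{equation}
Otherwise $[u,y[u,y]^{-1}]=1$, and the proof of Corollary~\ref{cor:main}(i) gives a
transcendental pair.

Let $D_0$ be a countable division subring containing all the $g_i$ and $a_i$. Its center
$Z_0$ lies in $k$. The simple ring $D_0\otimes_{Z_0}k$ embeds in $D$. It is a directed
union of noetherian domains, and $D$ is its division ring of fractions. Choose
$t_1,\dots,t_d\in k$ algebraically independent over $Z_0$, and $Z_0$-derivations
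$\partial_i$ of $k$ with $\partial_it_i=1$ and $\partial_it_j=0$ for $j\neq i$. They extend
to derivations of $D$ vanishing on $D_0$. Put $a=\sum t_ia_i$. If $[a,y]=0$, then
$[a,\partial_iy]=-[a_i,y]$ commutes with $a$, so it vanishes by \eqref{eq:noweyl}. Hence
$C_D(a)=E$.

Given $u,y\in D^\times$, the right $E$-span of the elements $u^jy=y(y^{-1}uy)^j$ is finite
dimensional, and $u$ acts on it by a matrix over $E$. By a theorem of Amitsur \cite{Ami},
matrices over an algebraic algebra over an uncountable field are algebraic. This proves
(i). Symmetrically, right multiplications are locally finite on the left $L$-space $D$. As
$a\in L$, so is $\delta$. Now (ii) follows from the Fitting decomposition for $\delta$,
whose generalized kernel is $E$ by \eqref{eq:noweyl}.
\end{proof}

Let $\Omega$ be an algebraic closure of $L$, and put
$$
\overline D=D\otimes_k\Omega,\qquad M=D\otimes_L\Omega,\qquad v=1\otimes1\in M .
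$$
Then $\overline D$ is a simple algebra, $M=\overline Dv$, and the right action of $E$ on
$M$ commutes with $\overline D$. Each element of $D$ is locally finite on the
$\Omega$-space $M$. The $(D,E)$-bimodule $D$ is simple, with endomorphism ring
$C_D(E)=L$. By the density theorem it stays simple on extending scalars from $L$ to
$\Omega$. That is,
\begin{equation}\label{eq:simple}
DM'=M\quad\text{for every nonzero $\Omega$-subspace $M'$ with $M'E=M'$.}
\end{equation}
For $\lambda\in\Omega$, let $M_\lambda$ be the $\lambda$-eigenspace of $a$, and let
$P_\lambda$ be the projection of $M$ onto the generalized $\lambda$-eigenspace along the
other ones. We write $\lambda_0$ for $a\in L$ regarded as a scalar in $\Omega$. Since
$a-\lambda_0$ acts as $\delta\otimes1$, we have $M_{\lambda_0}=E\otimes_L\Omega$.

\begin{lemma}\label{le:weights}
We have $M=\bigoplus_\lambda M_\lambda$, and the left action of $L$ on each nonzero
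$M_\lambda$ is by scalars, through a $k$-embedding $\chi_\lambda\colon L\to\Omega$.
\end{lemma}

\begin{proof}
Let $m\in M_\lambda$ and $y\in D'$. Since $\delta^j(y)m=(a-\lambda)^jym$,
Lemma~\ref{le:generic}(ii) gives $ym=(a-\lambda)Sym$ for an operator $S$ commuting with
$a$. Hence $P_\lambda ym=S^n(a-\lambda)^nP_\lambda ym$ for all $n$, and so
$P_\lambda ym=0$. By \eqref{eq:simple}, it follows that $P_\lambda M=M'$ for every nonzero
subspace $M'\subseteq M_\lambda$ which is stable under $E$ on both sides. Apply this first
to $M_\lambda$, and then to a nonzero eigenspace of $\ell\in L$ in $M_\lambda$.
\end{proof}

Say that $\mu$ is a \emph{neighbor} of $\lambda$ if $P_\mu g_iM_\lambda\neq0$ for some $i$.

\begin{lemma}\label{le:uniform}
There are $n\geq1$ and a finite dimensional $k$-subspace $V\subseteq D$ with the following
property. Whenever $\mu$ is a neighbor of $\lambda$, there are
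$b_1,c_1,\dots,b_n,c_n\in V\otimes_k\Omega$ such that $c_jM_\lambda\subseteq M_\mu$ for
all $j$ and $\sum_jb_jc_j$ is the identity on $M_\lambda$.
\end{lemma}

\begin{proof}
The neighbors of $\lambda_0$ are the $\mu$ such that some $P_\mu g_iv$ is nonzero. They
form a finite set $\mathcal N$. For each $\mu\in\mathcal N$, \eqref{eq:simple} gives
$v=\sum_jb_jm_j$ with $b_j\in D$ and $m_j\in M_\mu$. Write $m_j=c_jv$ with
$c_j\in\overline D$. Choose $n$ and $V$ large enough for these finitely many expressions.
The vector $v$ is killed by
\begin{equation}\label{eq:kill}
\prod_{\nu\in\mathcal N}(a-\nu)\cdot g_i,\qquad(a-\mu)c_j,\qquad\sum_jb_jc_j-1 .
\end{equation}
Now let $M_\lambda\neq0$. Extend $\chi_\lambda$ to an embedding
$\theta\colon\Omega\to\Omega$, and write $y^\theta=(1\otimes\theta)(y)$ for
$y\in\overline D$. For $m\in M_\lambda$, the rule $u\otimes\omega\mapsto\theta(\omega)um$
is a well defined additive map $M\to M$, and it sends $yv$ to $y^\theta m$. So $y^\theta$
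kills $M_\lambda$ for each $y$ in \eqref{eq:kill}. Thus every neighbor of $\lambda$ is
$\theta(\mu)$ for some $\mu\in\mathcal N$, and the corresponding $b_j^\theta,c_j^\theta$
have the required properties.
\end{proof}

\begin{lemma}\label{le:denom}
Let $\mathbf t=(t_1,\dots,t_N)$ be central indeterminates. Each element of $D(\mathbf t)$
has the form $gq^{-1}$, with $g\in D[\mathbf t]$ and $0\neq q\in L[\mathbf t]$.
\end{lemma}

\begin{proof}
It suffices to treat $f^{-1}$ for $0\neq f\in D[\mathbf t]$. Express $1,f,\dots,f^m$ in a
right $L$-basis of $D$. This gives a matrix over $L[\mathbf t]$, whose minors of size $m+1$
all vanish at $\tau\in k^N$ precisely when $1,f(\tau),\dots,f(\tau)^m$ are right dependent
over $L$. By Lemma~\ref{le:generic}(i), each $\tau$ has this property for some $m$. Since
$k$ is uncountable, $k^N$ is not a countable union of zero sets of nonzero polynomials. So,
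for some $m$, these minors vanish identically, and there is a nontrivial relation
$\sum_jf^jq_j=0$ with $q_j\in L[\mathbf t]$. After cancelling a power of $f$, we have
$q_0\neq0$, and then $f^{-1}q_0\in D[\mathbf t]$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:alg}}
\emph{First we construct a finite set $\Lambda$ of eigenvalues.} Take $n$ and $V$ from
Lemma~\ref{le:uniform}. Let $B=(B_{ij})_{0\leq i,j\leq n}$ be the generic matrix with
entries in $V$, and let $\mathbf t$ consist of its coordinates and of further
indeterminates $x_0,\dots,x_n$. Put
$$
T=\operatorname{diag}(x_0-a,\dots,x_n-a)-B .
$$
The terms of highest degree in the $x_i$ show that $T$ kills no nonzero column over
$D[\mathbf t]$, so it is invertible over $D(\mathbf t)$. Applying Lemma~\ref{le:denom} to
the first column of $T^{-1}$, we obtain
$$
Tw=q\cdot(v,0,\dots,0),\qquad w\in M[\mathbf t]^{n+1},\quad0\neq q\in\Omega[\mathbf t].
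$$
We may assume that no irreducible factor of $q$ divides $w$. Setting $B=0$ and
$x_0=\lambda_0$, and applying $P_{\lambda_0}$ to the first coordinate, we see that $q$
vanishes on the affine subspace $\{B=0,\ x_0=\lambda_0\}$. So does some irreducible factor
$h=h(x_0,\dots,x_n,B)$ of $q$.

Let $N_0\subseteq M$ be a finite dimensional $a$-invariant subspace containing the
coefficients of $w$. On the hypersurface $h=0$ we have $Tw=0$, and $w\neq0$ on a dense open
subset. Noninjectivity of a linear map between finite dimensional spaces is a closed
condition. Therefore
\begin{equation}\label{eq:kernel}
\text{$T$ is not injective on $N_0^{n+1}$ at any $\Omega$-point where $h=0$.}
\end{equation}
If $B=0$ at such a point, some $x_i$ must be an eigenvalue of $a$ on $N_0$. Hence
$h(x_0,\dots,x_n,0)$ is a nonzero constant times a product of factors $x_i-\lambda$ with
$M_\lambda\neq0$. Let $\Lambda$ be the set of all $\lambda$ which occur in these factors.
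It is finite and contains $\lambda_0$.

\emph{Next we show that $\Lambda$ is closed under taking neighbors.} Suppose that
$\mu\notin\Lambda$ is a neighbor of $\lambda\in\Lambda$. We shall only use
\eqref{eq:kernel}, so we may renumber and assume that $x_0-\lambda$ divides
$h(x_0,\dots,x_n,0)$. Take $b_j,c_j$ from Lemma~\ref{le:uniform}, fix $s\in\Omega$, and
substitute
$$
x_0=\xi,\qquad x_j=\mu+\varepsilon^2,\qquad B_{0j}=s\varepsilon b_j,\qquad
B_{j0}=\varepsilon c_j\qquad(1\leq j\leq n),
$$
the other entries of $B$ being zero. This turns $h$ into a polynomial
$H(\xi,\varepsilon)$. Since $\mu\notin\Lambda$, the polynomial $H(\xi,0)$ is nonzero, and
it has the root $\lambda$. So $H=0$ contains an irreducible curve $\Gamma$ through
$(\lambda,0)$ on which $\varepsilon$ is not constant.

Let $N_1$ be a finite dimensional $a$-invariant subspace containing $N_0$ and all
$c_jN_0$. At all but finitely many points of $\Gamma$, the operator
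$\mu+\varepsilon^2-a$ is invertible on $N_1$. At these points, a kernel vector
$(w_0,\dots,w_n)$ given by \eqref{eq:kernel} has
$w_j=\varepsilon(\mu+\varepsilon^2-a)^{-1}c_jw_0$ for $j\geq1$. Consequently
$$
\xi-a-s\sum_jb_j\,\varepsilon^2(\mu+\varepsilon^2-a)^{-1}c_j
$$
is not injective on $N_0$. As $a$ is diagonalizable, the operator
$\varepsilon^2(\mu+\varepsilon^2-a)^{-1}$ on $N_1$ is regular at $\varepsilon=0$, with
value $P_\mu$. Specializing along $\Gamma$ to $(\lambda,0)$, we conclude that
$\lambda-a-sC$ is not injective on $N_0$, where $C=\sum_jb_jP_\mu c_j$.

This holds for every $s\in\Omega$. Regarding $s$ as an indeterminate, we find a polynomial
$m_0+m_1s+\cdots\in N_0[s]$, with $m_0\neq0$, which is killed by $\lambda-a-sC$. Then
$m_0\in M_\lambda$ and $(\lambda-a)m_1=Cm_0=m_0$. Applying $P_\lambda$ gives $m_0=0$, a
contradiction.

\emph{Finally}, the nonzero subspace $N=\bigoplus_{\lambda\in\Lambda}M_\lambda$ is stable
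under $g_1,\dots,g_r$. A nonzero element of $D$ which stabilizes $N$ is injective and
locally finite on $N$, so its inverse stabilizes $N$ too. Thus $N$ is a module over the
simple algebra $\overline D$, and hence $\prod_{\lambda\in\Lambda}(a-\lambda)=0$ in
$\overline D$. So $a$ is algebraic over $k$. By the double centralizer theorem,
$L=C_D(C_D(a))=k(a)$ is finite over $k$. By Lemma~\ref{le:generic}(i), $D$ is algebraic
over $k$. \qed

\subsection{Proof of Theorem~\ref{th:equiv}}
Each of (c) and (d) implies (b), and (b) implies (a). If (a) holds, then $D$ has a
transcendental pair by Proposition~\ref{prop:alg}, and Theorem~\ref{th:main} gives (c)
and (d).

Suppose that no subfield has infinite transcendence degree over $k$. Starting from $K=k$,
keep adjoining to $K$ an element of $C_D(K)$ which is transcendental over $K$. The process
stops, and then $C_D(K)$ is algebraic over $K$, hence over its own center.

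Lastly, a maximal subfield $K$ which is finitely generated over $k$ satisfies the
hypothesis, since $C_D(K)=K$. If $D$ is algebraic over $k$, then $K$ is finite over $k$,
and so is $D$. This proves the final assertion. \qed

\section{The first Weyl algebra and the Heisenberg group}

Let $D$ be as in Theorem~\ref{th:ore}, with an involution $\ast$. The center of $D$ is $k$,
so $k^\ast=k$, and the subfield $k_0$ of symmetric elements of $k$ is infinite. Put
$K=k(t)$ and $R_0=K[x;\sigma,\delta]$, a principal ideal domain on both sides. We write
$\Pi_0$ for the construction $\Pi$ over $R_0$. The involution need not preserve $R_0$, so
we shall apply Theorem~\ref{th:crit} to a localization.

In case (W), let $\Lambda=k$ and $O(\mu)=\{\mu\}$. In case (H), let
$O(\mu)=\mu\langle\zeta\rangle$ and let $\Lambda$ be a transversal of
$\langle\zeta\rangle$ in $k^\times$. The set $\Lambda$ is infinite, because the
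multiplicative group of an infinite field is not finitely generated. For
$\lambda\in\Lambda$, consider the simple module $S_\lambda=R_0/R_0(x-\lambda)$, which we
identify with $K$. The element $x-\lambda$ acts on $S_{\lambda'}$ as
$$
\psi_{\lambda\lambda'}=\lambda'\sigma+\delta-\lambda\Id .
$$
The kernel of this map on $K$ is $k$ if $\lambda=\lambda'$, and zero otherwise. So the
$S_\lambda$ are pairwise nonisomorphic and $\End(S_\lambda)=k$. Let $\bar k$ be an
algebraic closure of $k$. For $\mu\in\Lambda$,
\begin{equation}\label{eq:pole}
\parbox{0.8\textwidth}{a function whose only pole in $O(\mu)$ is a simple pole at $\mu$
does not lie in $\psi_{\lambda\lambda'}(\bar k(t))$.}
\end{equation}
Indeed, in case (W) all finite poles of $\psi_{\lambda\lambda'}(f)$ have order at least
$2$. In case (H), if $m\leq m'$ are the extreme exponents for which $f$ has poles at
$\mu\zeta^m$ and $\mu\zeta^{m'}$, then $\psi_{\lambda\lambda'}(f)$ has poles at both
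$\mu\zeta^{m-1}$ and $\mu\zeta^{m'}$.

Call $f\in D$ \emph{regular at $\lambda$} if $S_\lambda$ is not a composition factor of
$\Pi_0(f)$. By \eqref{eq:filt}, these elements form a ring containing $R_0$. As $\Pi_0(f)$
has finite length, each $f$ is regular at all but finitely many $\lambda$.

\begin{lemma}\label{le:choose}
There are distinct $\lambda_1,\dots,\lambda_4\in\Lambda$ and an infinite
$\Lambda'\subseteq\Lambda$ such that
\begin{itemize}
\item $t^\ast$, $x^\ast$ and $(t^\ast-\mu^\ast)^{-1}$, for $\mu\in\Lambda'$, are regular at
every $\lambda_i$;
\item $(x^\ast-\lambda_i^\ast)^{-1}$ is regular at $\lambda_j$ whenever $i\neq j$.
\end{itemize}
\end{lemma}

\begin{proof}
If $g=e'e^{-1}\notin k$ with $e,e'\in R_0$, and $\nu\in k$, then
$(g-\nu)^{-1}=e(e'-\nu e)^{-1}$. So $\Pi_0((g-\nu)^{-1})$ has length at most
$\max(\deg e,\deg e')$. Let $N$ be such a bound for both $g=t^\ast$ and $g=x^\ast$.

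Discard the finitely many $\lambda$ at which $t^\ast$ or $x^\ast$ is not regular. Among
the others, draw an edge from $\lambda$ to $\lambda'\neq\lambda$ if
$(x^\ast-\lambda^\ast)^{-1}$ is not regular at $\lambda'$. At most $N$ edges leave each
vertex. So every finite subgraph has a vertex of degree at most $2N$, and by induction it
can be colored with $2N+1$ colors. Hence there are $N+4$ vertices with no edges between
them. Each $(t^\ast-\mu^\ast)^{-1}$ is regular at four or more of these, and one set of
four serves for infinitely many $\mu$.
\end{proof}

Write $\xi_i=x-\lambda_i$ and $S_i=S_{\lambda_i}$. Let $R$ be the ring of elements regular
at $\lambda_1,\dots,\lambda_4$, and let $\Sigma$ be the set of elements of $R_0$ which are
invertible in $R$. For $f\in R$, write the annihilator of $f+R_0\in\Pi_0(f)$ as $R_0e'$,
and write $R_0f+R_0=R_0e^{-1}$. Then $e,e'\in\Sigma$ and $fe,e'f\in R_0$. So $R$ is the
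Ore localization of $R_0$ at $\Sigma$, on both sides.

The modules $S_i$ are $\Sigma$-torsion free, and all other simple $R_0$-modules are
$\Sigma$-torsion. Thus $T_i=\Sigma^{-1}S_i=R/R\xi_i$ is a simple $R$-module whose socle
over $R_0$ is $S_i$. It follows that the $T_i$ are pairwise nonisomorphic and that
$\End_R(T_i)=k$.

\begin{lemma}\label{le:inj}
For $i\neq j$, the natural map
$$
K/\psi_{\lambda_i\lambda_j}(K)=R_0/(\xi_iR_0+R_0\xi_j)\longrightarrow
H_{ij}=R/(\xi_iR+R\xi_j)
$$
is injective.
\end{lemma}

\begin{proof}
Let $r\in R_0$ be equal to $\xi_if+f'\xi_j$, with $f,f'\in R$. The $R_0$-module $M$ with
generators $v,w$ and relations $\xi_jw=0$, $\xi_iv=rw$ has the submodule $R_0w\cong S_j$,
with quotient $S_i$. So it embeds in $\Sigma^{-1}M$. There $\xi_i(v-fw)=0$, so $R(v-fw)$ is
a complement to $Rw$. Its intersection with $M$ is nonzero, hence is a complement to
$R_0w$. This complement contains an element $v-f_0w$ with $f_0\in R_0$, which must be
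killed by $\xi_i$. Therefore $r-\xi_if_0\in R_0\xi_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:ore}}
The elements $p_i=\xi_i^\ast\xi_i$ are symmetric and lie in $R$. The module
$R/Rp_i\cong\Sigma^{-1}\Pi_0(p_i^{-1})$ has finite length and maps onto $T_i$. By
Lemma~\ref{le:choose}, $p_i^{-1}$ is regular at $\lambda_j$ for $j\neq i$, so every
composition factor of $R/Rp_i$ is $T_i$. This is the first hypothesis of
Theorem~\ref{th:crit}.

Fix $i\neq j$. The $k$-spaces
\begin{align*}
U&=\{g\in R: gp_i\in\xi_iR\}/\xi_iR\cong\Hom_R(T_i,\Pi(p_i^{-1})),\\
W&=\{h\in R: p_jh\in R\xi_j\}/R\xi_j\cong\Hom_R(R/Rp_j,T_j)
\end{align*}
are finite dimensional. Here $g$ corresponds to the map $1\mapsto\xi_i^{-1}g$, and $h$ to
the map $1\mapsto h$. Each $c\in R$ defines a bilinear map
$\beta_c\colon U\times W\to H_{ij}$, $(g,h)\mapsto gch$. Call $c$ \emph{good for $(i,j)$}
if, after extension of scalars to $\bar k$, we have $\beta_c(g,h)\neq0$ for all nonzero
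$g$ and $h$.

\emph{A good element $c$ links $p_i$ to $p_j$.} Let $y\in Rp_i^{-1}\setminus R$ and
$r\in R$. As $\Pi(y)$ contains a copy of $T_i$, there is $r_1\in R$ with $r_1y\notin R$ and
$g=\xi_ir_1y\in R$. Then $g$ is nonzero in $U$. Put
$f=\xi_ir_1(yc+r)\in gc+\xi_iR$. If $Rf+Rp_j\neq R$, then $R/(Rf+Rp_j)$ maps onto $T_j$.
This gives a nonzero $h\in W$ with $fh\in R\xi_j$, that is, $\beta_c(g,h)=0$, which is
excluded. Hence $1\in Rf+Rp_j\subseteq R(yc+r)+Rp_j$.

\emph{Some element of $R\cap R^\ast$ is good for $(i,j)$.} Lift $U$ and $W$ to
$k$-subspaces of $R$, and choose $e,e'\in\Sigma$ with $Ue\subseteq R_0$ and
$e'W\subseteq R_0$. Multiplying $e$ on the right and $e'$ on the left by polynomials in
$t$, we may assume that they lie in $k[t][x;\sigma,\delta]$. Then $e^\ast,e'^\ast\in R$.
Define $\gamma_g,\eta_h\in K$ by $ge\in\gamma_g+\xi_iR_0$ and $e'h\in\eta_h+R_0\xi_j$. The
linear maps $g\mapsto\gamma_g$ and $h\mapsto\eta_h$ are injective, because $e$ and $e'$ are
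units of $R$. Extend them to $\bar k$. For nonzero $g$ and $h$, the functions
$\gamma_g\eta_h$ are nonzero and lie in a fixed finite dimensional space. So their poles
lie in a fixed finite set, and the number of their zeros is bounded by some $m$. Choose
$\Phi\subseteq\Lambda'$ with $m+1$ elements, such that the sets $O(\mu)$, $\mu\in\Phi$,
avoid these poles. Put
$$
\kappa=\sum_{\mu\in\Phi}(t-\mu)^{-1},\qquad c_{ij}=e\kappa e' .
$$
By Lemma~\ref{le:choose}, $c_{ij}\in R\cap R^\ast$. Moreover, $\beta_{c_{ij}}(g,h)$ is the
class of $\gamma_g\kappa\eta_h$. Some $\mu\in\Phi$ is not a zero of $\gamma_g\eta_h$, so
this class is nonzero by \eqref{eq:pole} and Lemma~\ref{le:inj}.

To finish, let $C\subseteq R$ be the $k_0$-span of all the $c_{ij}$ and $c_{ij}^\ast$. For
each $(i,j)$, the points of $C\otimes_{k_0}\bar k$ which are not good form the projection
of a closed subset of
$(C\otimes_{k_0}\bar k)\times\mathbb P(U\otimes_k\bar k)\times\mathbb P(W\otimes_k\bar k)$.
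So they form a Zariski closed set, and it omits $c_{ij}$. Since $k_0$ is infinite and
$\ast$ is a $k_0$-linear automorphism of $C$, there is $c\in C$ such that both $c$ and
$c^\ast$ are good for all $(i,j)$. By Theorem~\ref{th:crit}, the symmetric elements
$$
c^\ast p_1^{-1}c+p_2^{-1}\qquad\text{and}\qquad c^\ast p_3^{-1}c+p_4^{-1}
$$
freely generate a free $k$-algebra. \qed

\begin{thebibliography}{99}

\bibitem{Ami} S. A. Amitsur, \emph{Algebras over infinite fields}, Proc. Amer. Math. Soc.
\textbf{7} (1956), 35--48.

\bibitem{AGR} M. Auslander, E. L. Green and I. Reiten, \emph{Modules with waists},
Illinois J. Math. \textbf{19} (1975), 467--478.

\bibitem{BR12} J. P. Bell and D. Rogalski, \emph{Free subalgebras of quotient rings of Ore
extensions}, Algebra Number Theory \textbf{6} (2012); arXiv:1101.5829.

\bibitem{BR14} J. P. Bell and D. Rogalski, \emph{Free subalgebras of division algebras
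over uncountable fields}, Math. Z. \textbf{277} (2014); arXiv:1112.0041.

\bibitem{DFO} Yu. A. Drozd, V. M. Futorny and S. A. Ovsienko, \emph{Harish-Chandra
subalgebras and Gelfand--Zetlin modules}, in: Finite dimensional algebras and related
topics, Kluwer, 1994, 79--93.

\bibitem{FFG} V. O. Ferreira, \'E. Z. Fornaroli and J. Z. Gon\c{c}alves, \emph{Free
algebras in division rings with an involution}, arXiv:1605.04863.

\bibitem{FGS13} V. O. Ferreira, J. Z. Gon\c{c}alves and J. S\'anchez, \emph{Free symmetric
group algebras in division rings generated by poly-orderable groups}, J. Algebra
\textbf{392} (2013); arXiv:1206.7013.

\bibitem{FGS15} V. O. Ferreira, J. Z. Gon\c{c}alves and J. S\'anchez, \emph{Free symmetric
algebras in division rings generated by enveloping algebras of Lie algebras}, Internat. J.
Algebra Comput. \textbf{25} (2015); arXiv:1406.3078.

\bibitem{GS96} J. Z. Gon\c{c}alves and M. Shirvani, \emph{On free group algebras in
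division rings with uncountable center}, Proc. Amer. Math. Soc. \textbf{124} (1996),
685--687.

\bibitem{ML84} L. Makar-Limanov, \emph{On free subobjects of skew fields}, in: Methods in
ring theory (Antwerp, 1983), Reidel, 1984, 281--285.

\bibitem{MM91} L. Makar-Limanov and P. Malcolmson, \emph{Free subalgebras of enveloping
fields}, Proc. Amer. Math. Soc. \textbf{111} (1991), 315--322.

\bibitem{Mon} S. Montgomery, \emph{Algebraic algebras with involution}, Proc. Amer. Math.
Soc. \textbf{31} (1972), 368--372.

\bibitem{OAI} OpenAI, \emph{A counterexample to Kurosh's division-ring problem}, preprint,
September 2026, \texttt{github.com/openai/math}.

\bibitem{San20} J. S\'anchez, \emph{Free group algebras in division rings with valuation
II}, Canad. J. Math. \textbf{72} (2020); arXiv:1810.12449.

\end{thebibliography}

\end{document}
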